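\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, hyperref, times}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dpt}{\operatorname{dpt}}

\begin{document}

\title[Fillings of planar singularity links]{Symplectic fillings of planar singularity links as rational blowdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a homological condition under which a minimal symplectic filling of a planar Milnor fillable contact $3$-manifold is obtained from the minimal resolution by rational blowdowns along linear plumbing graphs. We deduce that all minimal fillings arise in this way when the resolution graph, which may have any number of nodes, satisfies three inequalities, each of which is sharp. For lens spaces we determine the least number of blowdowns required, proving a conjecture of Bhupal and Ozbagci.
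\end{abstract}

\maketitle

\section{Introduction}

The canonical contact structure on the link of a normal surface singularity is planar exactly when the singularity is rational with reduced fundamental cycle \cite{ggp}. This means that the minimal resolution graph is a tree $\Gamma$ of spheres whose weights $-w_v$ satisfy $w_v\geq\max(2,\deg v)$. The minimal resolution is a symplectic filling of the link, and rational blowdowns \cite{fs,p,sy} produce further ones. We call a filling a \emph{linear blowdown} if it is obtained from the minimal resolution by a sequence of symplectic deformations and symplectic rational blowdowns along linear plumbing graphs. A \emph{node} of $\Gamma$ is a vertex of degree at least three. We put
$$\ve(v)=w_v-\deg v-1,$$
and write $\ve[u,v]$ for the sum of $\ve$ over the path from $u$ to $v$, ends included.

Starting from Lisca's classification \cite{l}, Bhupal and Ozbagci \cite{bo} proved that every minimal filling is a linear blowdown when $\Gamma$ has no nodes, and asked about the other planar links. Starkston \cite{st} found counterexamples with one node. Choi and Park obtained rational blowdown descriptions for quotient singularities \cite{cp1}, for many small Seifert spaces \cite{cp2}, and for all graphs with a single node $v$ such that $\ve(v)\geq2$ \cite{cp3}. For a single node with $\ve(v)\geq1$ they characterized the fillings which have such a description, allowing star-shaped blowdowns as well. These results use a concave plumbing as a cap. For graphs with several nodes, Plamenevskaya and Starkston \cite{ps} showed that the resolution is the only minimal filling if all $w_v\geq5$.

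In this paper we treat graphs with any number of nodes. We prove that \emph{every} minimal filling is a linear blowdown provided that $\ve(v)\geq1$ at nodes of degree three, $\ve(v)\geq2$ at nodes of higher degree, and $\ve[u,v]\geq2$ for any two distinct nodes. If only $\ve(v)\geq 1$ is assumed at the nodes of higher degree, we determine exactly which fillings are linear blowdowns (Theorem~\ref{main}). None of the three bounds can be lowered, and the third cannot be replaced by any lower bound for $\ve$ at the nodes. This contrasts with Koll\'ar's conjecture, which holds whenever $\ve\geq2$ at all nodes \cite{pash}.

These statements follow from a result which is valid for all $\Gamma$. If the homology classes of the vanishing cycles of a filling avoid three explicit patterns, then they determine the filling, and the filling is a linear blowdown (Theorems~\ref{unique} and~\ref{tame}). The proof splits the Lefschetz fibration into smaller ones along solid tori foliated by holomorphic disks.

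We also put the theorem of \cite{bo} in its optimal form. The least number of symplectic rational blowdowns along linear graphs needed to reach Lisca's filling $W_{p,q}(\bn)$ equals the number of interior entries of $\bn$ which are equal to $1$ (Theorem~\ref{depth}). The upper bound is due to Bhupal and Ozbagci, and the equality is their Conjecture~6 in \cite{bo2}.

Background on Lefschetz fibrations and mapping class groups can be found in \cite{gs} and \cite{fm}. The right-handed Dehn twist along a curve or a boundary component $c$ is written $t_c$.

\section{Symplectic fillings as systems of cuts}\label{cuts}

\subsection{The planar open book}

Take a sphere with $w_v$ boundary components for each vertex $v$ of $\Gamma$, and glue these surfaces along one circle for each edge. The boundary components of the resulting planar surface $\Sigma_\Gamma$ will be called \emph{holes}. They form a set $X_\Gamma$, and $v$ carries $\ve(v)+1$ of them. Let $T_\Gamma$ be the tree obtained by attaching each hole as a leaf to the vertex which carries it. Its edges correspond to disjoint curves in $\Sigma_\Gamma$.

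A \emph{word} on a compact planar surface is a sequence $F=(c_1,\dots,c_N)$ of isotopy classes of homotopically nontrivial simple closed curves, called its \emph{letters}. Its \emph{product} is $t_{c_1}\cdots t_{c_N}$. A word is \emph{flat} if its letters are pairwise disjoint. We write $F\sim F'$ for Hurwitz equivalence, without global conjugation, and say that $F$ \emph{contains} any consecutive subword of such an $F'$. Let $M_\Gamma$ be the flat word given by the edges of $T_\Gamma$, and let $\phi_\Gamma$ be its product.

We use the following facts. The open book $(\Sigma_\Gamma,\phi_\Gamma)$ supports the canonical contact structure on the link $Y_\Gamma$, and the Lefschetz fibration of $M_\Gamma$ is the minimal resolution \cite{eo,gm,ps}. Every weak filling of $Y_\Gamma$ is deformation equivalent to a blowup of the Lefschetz fibration of a word with product $\phi_\Gamma$ \cite{oo,w}. Hurwitz equivalent words give deformation equivalent fillings \cite{lvw}.

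\subsection{Systems of cuts}\label{systems}

A \emph{cut} of a finite set $X$ of holes is a partition $S|S'$ of $X$ into two nonempty \emph{sides}. We name a cut by either side and write unions by juxtaposition, so that $aB$ is the cut with side $\{a\}\cup B$. A cut \emph{splits} a set if both sides meet that set. Two cuts \emph{cross} if one splits both sides of the other. A \emph{system} is a finite multiset of cuts. It restricts to any subset of $X$, the cuts which do not split the subset being discarded. Its \emph{distance function} $d(x,y)$ counts the cuts separating $x$ from $y$.

A \emph{tree system} is a system $\TT$ without crossing cuts. Its cuts are the edges of a tree whose vertices carry the holes, and it is determined by its distance function. A cut is \emph{compatible} if it crosses no cut of $\TT$. A system $\CC$ is \emph{over} $\TT$ if the two have the same distance function. In that case let $\beta(S)$ be the multiplicity of $S$ in $\CC$ minus its multiplicity in $\TT$, and set
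$$\psi(x)=-\beta(\{x\}),\qquad \kappa=|\TT|-|\CC|.$$

Each letter of a word defines a cut, so a word defines a system. This is the incidence matrix of \cite{djvs,ps}, written without a preferred outer boundary. Hurwitz moves preserve the cut of each letter, and capping holes with disks restricts the system. Capping all holes but two shows that $d$ depends only on the product, as in \cite{pv}. Thus a word with product $\phi_\Gamma$ gives a system over the system $\TT_\Gamma$ of $M_\Gamma$.

This system depends only on the smooth filling $W$ relative to its boundary. Indeed, fix a hole $o$ and attach $2$-handles with the page framing along the other binding components. The result $\widehat W$ is a blowup of $B^4$ with one exceptional class $E_c$ for each letter $c$. The intersection number of $E_c$ with the cocore of the handle at $x$ is $1$ if $c$ separates $x$ from $o$, and $0$ otherwise. The classes $\pm E_c$ are the only ones of square $-1$.

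Let $\CC$ be a system over $\TT$. The number of cuts separating $x$ from both $y$ and $z$ is
\begin{equation}\label{three}
\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big).
\end{equation}
It is therefore the same for $\CC$ and $\TT$, and equals the distance from $x$ to the path $[y,z]$ in the tree. A set $Q$ of four holes has three \emph{pairings}, that is, cuts into two pairs. The number of cuts inducing $aa'|bb'$ minus the number inducing $ab|a'b'$ is
$$\tfrac12\big(d(a,b)+d(a',b')-d(a,a')-d(b,b')\big).$$
So the number of cuts of $\CC$ inducing a pairing of $Q$ exceeds the number for $\TT$ by an amount $\lambda(Q)$ which is independent of the pairing. Since $\TT$ induces at most one pairing, two pairings are induced by exactly $\lambda(Q)$ cuts of $\CC$, and the third by at least that many. In particular:

\smallskip
\noindent$(\star)$ \emph{If $\CC$ induces two pairings of $Q$, it induces the third, and $\lambda(Q)\geq1$.}

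\begin{Lem}\label{parity}
The sum of $\lambda$ over the four-element subsets of five holes is even.
\end{Lem}

\begin{proof}
Restrict to the five holes, and let $\beta_i$ be the sum of $\beta$ over the cuts with a side of size $i$, for $i=1,2$. Summing the distances over all pairs gives $4\beta_1+6\beta_2=0$, so $\beta_2$ is even. A cut with a side of size two induces a pairing on exactly three subsets, so $3\sum\lambda=3\beta_2$.
\end{proof}

\subsection{Tame systems}

\begin{Def}
Consider the following patterns of six cuts.
\begin{itemize}
\item[(P1)] On four holes: each of the three pairings, taken twice.
\item[(P2)] On three disjoint pairs $A,B,C$: the cuts $aB$, $bC$, $cA$, where $a\in A$, $b\in B$, $c\in C$.
\item[(P3)] On two disjoint triples $A,B$ and a seventh hole $y$: the cuts $aB$, $bA$, where $a\in A$, $b\in B$.
\end{itemize}
A system over a tree system is \emph{thin} if no restriction of it contains (P1), and \emph{tame} if no restriction contains any of the three patterns. A minimal filling is thin or tame if its system is.
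\end{Def}

Thinness means that $\lambda\leq1$. Equivalently, \emph{a pairing induced by two cuts of $\CC$ is induced by a cut of $\TT$.}

\begin{Lem}\label{stable}
Let $\CC$ be a thin system over $\TT$.
\begin{enumerate}
\item If {\rm(P2)} occurs, then $\TT$ induces the cuts $A$, $B$ and $C$ on its six holes. If {\rm(P3)} occurs, then $\TT$ induces $A$ and $B$ on its seven holes.
\item If $\CC$ is tame, it remains so when a compatible cut is added to both $\CC$ and $\TT$.
\item If $\CC$ is tame, it remains so when a subsystem $\PP$ is replaced by a tree system with the same distance function.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) In (P2), write $A=aa'$, $B=bb'$, $C=cc'$. Both $aB$ and $b'C$ induce $ab|cc'$. Hence the path $[c,c']$ misses every path from $A$ to $B$, and an edge separates $C$ from $AB$. In (P3), two cuts induce $ay|bb'$ for any $a\in A$ and $b,b'\in B$, so an edge separates $B$ from $Ay$. The other cases are symmetric.

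(2) The function $\lambda$ is unchanged. By (1), every cut in a pattern (P2) or (P3) crosses a cut of the tree system, so the new cut belongs to no such pattern.

(3) Call the new system $\CC'$. It is thin because $\lambda_{\CC}=\lambda_{\CC'}+\lambda_{\PP}$. Suppose that it has (P2) or (P3) on a set $X_0$. By $(\star)$, we have $\lambda_{\CC'}=1$ on all four-element subsets of $X_0$, except possibly the unions of two pairs in (P2), and the sets $aa'bb'$, $Ay$, $By$ in (P3). Each exceptional set lies in a five-element subset of $X_0$ containing no other exceptional set, so $\lambda_\CC$ vanishes on it by Lemma~\ref{parity}. Thus $\lambda_\PP=0$ throughout $X_0$, and $\PP$ restricts to a tree system there. The replacement therefore does not change the restriction to $X_0$, and $\CC$ is not tame.
\end{proof}

\begin{Lem}\label{pair}
Let $aa'|R$ be a compatible cut, and let $aE_1,\dots,aE_r$, with $E_i\subset R$, be the cuts of $\CC$ which cross it. Every $z\in R$ lies in exactly $\psi(a')$ of the sets $E_i$, and outside exactly $\psi(a)$ of them. If $\CC$ is thin, then $\min(\psi(a),\psi(a'))\leq1$.
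\end{Lem}

\begin{proof}
A cut separating $a'$ from $a$ and $z$ is either $\{a'\}$ or crosses $aa'$. Comparing \eqref{three} for $\CC$ and $\TT$ gives the first count, and the second is symmetric.

In a thin system two of the $E_i$ are disjoint or cover $R$, since otherwise their cuts induce the same pairing $az|a'z'$. Suppose that $z\in E_1\cap E_2$ and $z\notin E_3\cup E_4$. Then $E_1\cup E_2=R$ and $E_3\cap E_4=\emptyset$. The set $E_3$ meets one of $E_1,E_2$, hence contains its complement, and hence meets the other one too. So $E_3\supset R\setminus E_1$. The same holds for $E_4$, which is a contradiction.
\end{proof}

\subsection{Decomposition of tame systems}

\begin{Def}
A system $\CC$ is \emph{reducible} if some cut with at least two holes on each side crosses no cut of $\CC$. Such a \emph{reducing} cut is compatible, since $\lambda\geq0$. A \emph{hinge} is a partition $X=A\sqcup\{y\}\sqcup B$ with $|A|,|B|\geq2$, such that $A$ is compatible and the cuts of $\CC$ crossing $A$ are $A_1y,\dots,A_ry$ for a partition $A=A_1\sqcup\dots\sqcup A_r$.
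\end{Def}

\begin{Prop}\label{hinge}
A tame irreducible system on $n\geq5$ holes has a hinge, and $\psi(y)\geq2$ for every hinge $(A,y,B)$.
\end{Prop}

\begin{proof}
We prove at the same time, by induction on $n\geq4$, that a tame irreducible system has $\kappa=n-3$ and $\psi\geq1$. For $n=4$ we have $\lambda=1$, so $\psi\equiv1$ by \eqref{three} and $\kappa=1$. Let $n\geq5$.

\smallskip
\emph{Step 1. Suppose that deleting a hole $y$ leaves a system with a reducing cut $A|B$.} This is the case for every hinge. No cut of $\CC$ or $\TT$ splits both $A$ and $B$. By irreducibility $\CC$ has a cut crossing $A|By$, and it must be $A'y$ with $\emptyset\neq A'\subsetneq A$. Likewise it has a cut $B'y$. Choose $a\in A'$ and $b\in B'$, and let $\CC_A$ and $\CC_B$ be the restrictions to $Ayb$ and $Bya$.

These systems are irreducible. Indeed, a reducing cut of $\CC_A$ does not cross $yb\in\CC_A$, so it has a side contained in $A$, and this side reduces $\CC$. Regard $\beta_A$ and $\beta_B$ as functions on the cuts of $X$, by replacing $b$ with $B$ and $a$ with $A$ respectively. Then $\beta-\beta_A-\beta_B$ is supported on the three cuts $A$, $B$, $\{y\}$ and contributes zero to all distances, so it vanishes. By induction $\kappa=(|A|-1)+(|B|-1)=n-3$, $\psi\geq1$ and $\psi(y)\geq2$.

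A cut of $\TT$ crossing $A$ and one crossing $B$ would cross each other, so we may assume that $A$ is compatible. Apply Lemma~\ref{pair} to $yb$ in $\CC_A$. If $\psi_A(b)=1$, then $(A,y,B)$ is a hinge. Otherwise $\psi_A(y)=1$, and the cuts crossing $A$ are $A_1B,\dots,A_rB$ for a partition of $A$ with $r\geq3$. For $a_3\in A_3$ and any $b_1,b_2\in B$, two of them induce $a_3y|b_1b_2$, so $\TT$ does too. It follows that $B$ is compatible as well. By the same reasoning, either $(B,y,A)$ is a hinge or $\CC$ has cuts $B_jA$ for a partition of $B$ into at least three parts. The latter gives (P3). So there is a hinge.

\smallskip
\emph{Step 2. Suppose that the deletion of every hole leaves an irreducible system.} We derive a contradiction. For $n=5$ this is Lemma~\ref{parity}, so let $n\geq6$. Deleting $z$ changes $\kappa$ to $\kappa-\psi(z)$, and $\psi(y)$ to $\psi(y)-\beta(yz)$. The first number is $n-4$, so $\psi$ is constant. The tree of $\TT$ has a trivalent refinement, so there is a compatible pair. Some cut crosses it, and Lemma~\ref{pair} gives $\psi\equiv1$.

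By induction, for each $z$ there is a hole $y$ with $1-\beta(yz)\geq2$. Hence $X$ is partitioned into pairs $A\in\TT$ with $\beta(A)<0$. By Lemma~\ref{pair}, such a pair $A=aa'$ is crossed by exactly two cuts, $aE|a'E'$ and $a'E|aE'$. Neither $E$ nor $E'$ is a single hole, since deleting that hole would make $A$ reducing. By thinness, each of the other pairs is then contained in $E$ or in $E'$.

Choose two of the pairs, $A=aa'$ and $B=bb'$, with $AB|R$ compatible. Delete $a'$ and $b'$, and let $\psi'$ refer to the resulting system. Since $\beta(ab')=\beta(a'b)=0$, we have
$$\psi'(a)=1-\beta(A)-\beta(Ab')\geq2-\beta(Ab'),\qquad \psi'(b)\geq2-\beta(Ba'),$$
where $\beta(Ab'),\beta(Ba')\in\{0,1\}$. By Lemma~\ref{pair} we may assume that $\psi'(a)=1$. Then the cuts crossing $B$ are $bA$ and $b'A$. Moreover, the restricted cuts crossing $ab$ are $bR_1,\dots,bR_r$ for a partition of $R$ with $r=1+\psi'(b)$.

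Let $aE$ and $a'E$, with $E\subset R$, be the cuts crossing $A$. If $E=R$, then $r\geq2$ and each $bR_i$ comes from the cut $BR_i$ of $\CC$. If $E\neq R$, then $\beta(Ba')=0$ and $r\geq3$; one part is $R\setminus E$, and the others come from cuts $BR_i$. In both cases $\CC$ has cuts $BR_1$ and $BR_2$ with $R_1,R_2\subset E$ disjoint. Let $C$ consist of a hole of $R_1$ and a hole of $R_2$. The six cuts $aE$, $a'E$, $bA$, $b'A$, $BR_1$, $BR_2$ induce (P2) on $ABC$, contrary to tameness.
\end{proof}

\section{Hurwitz equivalence of tame words}\label{hurwitz}

\subsection{Splitting along an invariant curve}

Let $e$ be a curve in a planar surface $\Sigma$ with cut $A|By$, where $A$ and $B$ are nonempty. Denote by $\Sigma_e$ the side of $e$ containing $A$, and by $\Sigma^e$ the other side. If a curve $f\subset\Sigma^e$ bounds a pair of pants together with $e$ and $y$, let $\Sigma_f$ be the union of $\Sigma_e$ and this pair of pants.

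The next proof uses the method of filling by holomorphic disks, which Orevkov \cite{or} applied to the related problem of decomposing quasipositive braids.

\begin{Prop}\label{split}
Let $F$ be a word whose product fixes the isotopy class of $e$.
\begin{enumerate}
\item If no cut of $F$ crosses $A$, then all letters of $F$ are disjoint from $e$.
\item Suppose that the cuts of $F$ crossing $A$ are $A_1y,\dots,A_ry$ for a partition of $A$. Then $F\sim GH$, where $G$ consists of the letters whose cuts split $A$, the word $G$ lies in $\Sigma_f$ for some $f$ as above, and $H$ lies in $\Sigma^e$. The product of $G$ is $t_ft_y^k\chi$, with $k\in\mathbb Z$ and $\chi$ supported in $\Sigma_e$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on the number of holes. Statement (1) is trivial for a boundary-parallel curve, so let $|A|\geq2$. Set aside the letters parallel to $y$, whose twists are central, and cap $y$. This gives a Lefschetz fibration $\pi\colon\overline W\to D$ over the disk, with a section $s$ formed by the centers of the capping disks.

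The capped letters are disjoint from an annulus $N$ around $e$, by (1) for fewer holes. We place those parallel to $e$ on the $B$-side of $N$, so that a letter is on the $A$-side exactly when its cut splits $A$. In the standard construction of $\overline W$ from these curves, the fibration is a product on $D\times N$ and near the horizontal boundary. It carries a closed $2$-form $\omega$, positive on the fibers, which in these regions is pulled back from the fiber. Put $V_0=D\times e$ and $L=\partial D\times e$.

Since the product of $F$ fixes $e$, there is also a circle subbundle of $\pi^{-1}(\partial D)$ which misses $s$ and equals $e$ over the base point $1\in\partial D$. The space of embedded circles isotopic to $e$ in the capped surface is contractible \cite{gr}. After a fiberwise isotopy of $s$, we may therefore assume that $s$ misses $L$.

\smallskip
\emph{Step 1. The intersection number.} Let $u_0$ be a constant section in $V_0$ and put $\delta=u_0\cdot s$. Choose $a\in A$ and $b\in B$. Cap all holes except $b$, obtaining a section $s_a$, and blow down the closed component of each singular fiber. In the resulting $D\times D^2$, the images of $u_0$ and $s_a$ have the same intersection number with the image of $s$, because their boundaries are homotopic on the $A$-side of $L$.

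For $s_a$, this number counts the closed components which meet both $s_a$ and $s$. For $u_0$, it is $\delta$ plus the analogous count. At a critical point on the $B$-side, $u_0$ and $s_a$ lie on the same component. At one on the $A$-side, $u_0$ misses the closed component. So $\delta$ counts the cuts which split $A$ and separate $ay$ from $b$. That is, $\delta=0$ in case (1) and $\delta=1$ in case (2).

\smallskip
\emph{Step 2. The holomorphic disks.} Choose almost complex structures $J_\tau$, $0\leq\tau\leq1$, which make $\pi$ holomorphic, are positive on the fibers, and are standard near the critical points and the horizontal boundary. We require that $J_0$ be a product on $D\times N$ and that $s$ be $J_1$-holomorphic. For large $R$ they are all tamed by $\omega+R\pi^*\omega_D$, for which $L$ is Lagrangian. As in \cite[Section 2]{se}, let $\mathcal M$ be the space of pairs $(\tau,u)$, where $u$ is a $J_\tau$-holomorphic section with boundary on $L$ in the relative homotopy class of $u_0$.

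These sections have a fixed area. By positivity of intersections they miss the constant sections near the horizontal boundary. There is no bubbling, since no fiber has a closed component and $e$ is not null-homotopic in the fiber. So $\mathcal M$ is compact.

The linearized operator acts on a line bundle over $D$ with boundary Maslov index zero. Such an operator is onto, and its kernel is spanned by a nowhere vanishing section (see \cite{hls} and \cite[Appendix C]{ms}). Hence $(\tau,u)\mapsto(\tau,u(1))$ is a covering map $\mathcal M\to[0,1]\times e$. The constant sections therefore extend to a family $u_{\tau,\theta}$, $\theta\in e$, with $\partial_\theta u_{\tau,\theta}$ nowhere zero.

For $z\in\partial D$, the map $\theta\mapsto u_{\tau,\theta}(z)$ is an immersion of degree one between circles, hence injective. Two disks with the same $\tau$ thus have disjoint boundaries. Their intersection number remains zero as $\tau$ varies, so they are disjoint. We obtain a fiberwise isotopy from $V_0$ to a solid torus $V_1$ foliated by $J_1$-holomorphic sections. The isotopy preserves $L$ and avoids the critical points. Each leaf meets $s$ in $\delta$ points, counted with positive multiplicities.

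\smallskip
\emph{Step 3. The factorization.} If $\delta=0$, then $V_1$ misses $s$, which proves (1). If $\delta=1$, then $s$ meets every leaf once and transversely, so $s^{-1}(V_1)$ is a single circle. After a perturbation it contains no critical value. It bounds a disk $\Delta$, and $s$ lies on the $A$-side of $V_1$ exactly over the interior of $\Delta$.

Join the base point to $\Delta$ by an arc crossing $\partial\Delta$ once. Transport the circles of $V_1$ just before and just after the crossing back to the base fiber, keeping $s$ as a marked point. They become disjoint curves $e$ and $f$ with only the marked point between them. Let the vanishing paths for the critical values in $\Delta$ follow the arc, and let the others stay outside $\Delta$. Then $F\sim G_0H_0$, where $G_0$ is disjoint from $f$ and $H_0$ is disjoint from $e$.

The $B$-side letters of $G_0$ lie outside $\Sigma_f$, and the $A$-side letters of $H_0$ lie in $\Sigma_e$. So all the $A$-side letters can be brought to the front by commutations, which gives $GH$. The product of $G$ fixes $e$, because the products of $F$ and $H$ do. It is thus of the form $t_f^jt_y^k\chi$. Finally $j=1$, since exactly one letter of $G$ separates $ay$ from $B$.
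\end{proof}

\subsection{The pieces of a tame word}\label{pieces}

The product of $G$ may involve a negative power of $t_e$. We allow for this as follows.

\begin{Def}
A word is \emph{tame} if it has the same product as a flat word $M$ and its system is tame. A word $F$ is \emph{almost tame} if there are words $K$ and $M$ such that $KM$ is flat and $FK$ is a tame word with the same product as $M$.
\end{Def}

By Lemma~\ref{stable}(2), any curve disjoint from $KM$ can be appended to both $K$ and $M$. We always arrange in this way that every letter of $K$ occurs in $M$. Every compatible cut is then represented by a curve $e$ disjoint from $KM$, and the product of $F$ fixes $e$. If there are $n\geq4$ holes, Propositions~\ref{hinge} and~\ref{split} leave three cases for the system $\CC$ of $FK$.

\smallskip
(R) \emph{$\CC$ is reducible.} Let $e$ represent a reducing cut. Then $F\sim GH$, with \emph{pieces} $G$ on $\Sigma_e$ and $H$ on $\Sigma^e$. We put the letters parallel to $e$ into $H$.

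\smallskip
(H) \emph{$\CC$ is irreducible and $n\geq5$.} Take a hinge $(A,y,B)$ and write $F\sim GH$ as in Proposition~\ref{split}(2). The \emph{pieces} are $G$ on $\Sigma_f$ and $fH$ on $\Sigma^e$. Hurwitz moves on $fH$ lift to $GH$, with $G$ moving as a block in place of $f$, because $t_y^k\chi$ commutes with all twists in $\Sigma^e$.

\smallskip
(L) \emph{$\CC$ is irreducible and $n=4$.} Let $e$ represent a compatible pairing $aa'|yb$. It is crossed by exactly two cuts, $ay$ and $a'y$. By Proposition~\ref{split}(2), $F$ is equivalent to a pair $(c_1,c_2)$ followed by letters parallel to $e$ or to the boundary.

Modulo boundary twists, the Dehn twists on a four-holed sphere are the squares of the primitive parabolic elements of $PSL_2(\mathbb Z)$. If the slopes of $c_1$ and $c_2$ have determinant $m\geq1$, the trace of $t_{c_1}t_{c_2}$ is $\pm(4m^2-2)$. This product fixes $e$, so $m=1$, and the lantern relation gives
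\begin{equation}\label{lantern}
t_{c_1}t_{c_2}=t_at_{a'}t_yt_bt_e^{-1}.
\end{equation}
If $e$ has slope $\infty$, the solutions of \eqref{lantern} are the pairs of consecutive integer slopes, in a fixed order. A Hurwitz move shifts both slopes by one, so all solutions are equivalent.

\smallskip
In cases (R) and (H) the pieces have fewer than $n$ holes and are almost tame. To see this, cap all but one of the holes lying beyond the surface of a piece. Then $FK$ remains tame, and $GH$ becomes the piece together with letters parallel to $e$ or to the boundary. For both pieces in (R), and for $fH$ in (H), all these extra letters are boundary-parallel.

\subsection{Uniqueness}

\begin{Thm}\label{unique}
Two almost tame words with the same product and the same system are Hurwitz equivalent. In particular, a tame filling of $Y_\Gamma$ is determined by its system up to symplectic deformation.
\end{Thm}

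\begin{proof}
We show by induction on $n$ that the equivalence between the words $F$ and $F'$ can realize any bijection of letters which preserves cuts. For $n\leq3$ all letters are boundary-parallel. For $n\geq4$, decompose both words using the same $K$, $M$ and $e$. Case (L) was settled above. In case (R), capping shows that corresponding pieces have equal products, and the induction hypothesis applies.

In case (H), the words $fH$ and $f'H'$ have equal products for the same reason. By induction they are related by moves which take the letter $f$ to the letter $f'$. Lifting these moves gives $F\sim G''H'$ with $G''$ in $\Sigma_{f'}$. Now $G''$ and $G'$ have the same product and system, and we use the induction hypothesis once more.
\end{proof}

Some hypothesis is needed here. Only finitely many systems have a given distance function, whereas a planar contact manifold can have infinitely many Stein fillings \cite{ba}.

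\section{Rational balls and monodromy substitutions}\label{balls}

In this section $\Lambda$ is a linear graph with weights at most $-2$. A \emph{ball system} is a system over $\TT_\Lambda$ with $|X_\Lambda|-1$ cuts. A \emph{ball word} is a word with $|X_\Lambda|-1$ letters and product $\phi_\Lambda$, on a subsurface identified with $\Sigma_\Lambda$ whose boundary curves are homotopically nontrivial. The Lefschetz fibration of a ball word on $\Sigma_\Lambda$ is a rational homology ball filling $Y_\Lambda$. By \cite{l}, the lens space $Y_\Lambda$ is then some $L(m^2,mh-1)$, and the ball is diffeomorphic to the one used in the rational blowdown along $\Lambda$.

\begin{Lem}\label{cross}
A system over $\TT_\Lambda$ has at least $|X_\Lambda|-1$ cuts. Any two cuts of a ball system cross.
\end{Lem}

\begin{proof}
For $\nu\in\mathbb R^{X_\Lambda}$ with sum zero, put $\nu(S)=\sum_{x\in S}\nu_x$. Every system $\CC$ over $\TT_\Lambda$ satisfies
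$$\sum_{S\in\CC}\nu(S)^2=-\frac12\sum_{x,y}d(x,y)\nu_x\nu_y .$$
Taking $\CC=\TT_\Lambda$ shows that this form is positive definite, which gives the bound. It also identifies the dual form on functions modulo constants: its value at $g$ is the least Dirichlet energy of an extension of $g$ to $T_\Lambda$.

For a ball system the indicator functions $1_S$ are an orthonormal basis for the dual form. If two cuts do not cross, they have disjoint sides $S$ and $S'$. Let $h$ be the harmonic extension of $1_S$, which is positive at all vertices of $\Lambda$. The inner product of $1_S$ and $1_{S'}$ is $-\sum_{x\in S'}h(v_x)<0$, where $v_x$ is the vertex carrying $x$. This is a contradiction.
\end{proof}

In particular a ball word has no boundary-parallel letters.

\begin{Lem}\label{effect}
Let $W'$ be obtained from a minimal filling $W$ of $Y_\Gamma$ by a symplectic rational blowdown along $\Lambda$. Then $W'$ is minimal. There are a surjection $\rho\colon X_\Gamma\to X_\Lambda$ and a ball system $\PP$ such that the system of $W'$ arises from that of $W$ by replacing a copy of $\rho^*\TT_\Lambda$ with $\rho^*\PP$.
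\end{Lem}

\begin{proof}
We first recall from \cite{ggp} the classes of symplectic spheres. A class in $H_2(W)$ is a sum $\sum m_cE_c$ with zero intersection with all cocores. Its square is $-\sum m_c^2$ and its Chern number is $\sum m_c$. For a symplectic sphere, adjunction gives $\sum m_c(m_c+1)=2$. Some $m_c$ must be positive, so one coefficient is $1$ and the others are $0$ or $-1$. Choose the side containing $o$ for the first letter, and the side not containing $o$ for the letters with coefficient $-1$. A sphere of square $-w$ thus gives $w$ letters whose chosen sides partition $X_\Gamma$.

A letter shared by two spheres contributes $-1$ to their intersection number if the chosen sides agree, and $+1$ otherwise. In the second case the remaining parts of the two partitions lie on opposite sides of that letter. No other letter is then shared, unless the classes are $\pm(E_c-E_{c'})$ and have intersection number $2$. So adjacent spheres of $\Lambda$ share exactly one letter, with opposite sides, and other pairs share none. It follows that the chosen sides of the unshared letters partition $X_\Gamma$. This defines $\rho$, and the letters involved form $\rho^*\TT_\Lambda$.

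For any other letter $c$, the class $E_c$ is orthogonal to the plumbing and hence is represented in its complement. It gives a class of square $-1$ in $\widehat{W}'$ with the same intersections with the cocores, so its cut survives. A count of Betti numbers leaves $|X_\Lambda|-1$ further exceptional classes in $\widehat W'$. Their cuts have the distance function of $\rho^*\TT_\Lambda$, so they are pulled back from a system over $\TT_\Lambda$. By Lemma~\ref{cross} all these classes come from letters, and none from a blowup.
\end{proof}

We now look for ball words inside tame words. The product in the next lemma is a form of the daisy relation \cite{emv,pv}.

\begin{Lem}\label{fan}
Let $F$ be almost tame, and let $g$ be a curve disjoint from $KM$ with cut $yb|A$. Suppose that the cuts crossing it are $A_1y,\dots,A_ry$ for a partition of $A$. After Hurwitz moves these $r$ letters are consecutive and have product
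$$t_b\,t_y^{r-1}\,t_{e_1}\cdots t_{e_r}\,t_g^{-1}.$$
Here $e_i$ encloses $A_i$, and $y,b,e_1,\dots,e_r$ bound a subsurface containing $g$ and the $r$ letters.
\end{Lem}

\begin{proof}
We call such a subword a \emph{fan}, and use induction on $n$. Append $g$ to $K$ and $M$. In case (L) take $e=g$ and use \eqref{lantern}. In case (R) the reducing cut crosses neither $yb$ nor any $A_iy$, so it has a side inside some $A_i$. We apply the induction hypothesis to the piece on the other side.

In case (H), let $(U,z,V)$ be the hinge. The cut $U$ does not cross $yb$. Also $z\neq b$, since $\psi(z)\geq2$, while $\psi(b)=1$ by Lemma~\ref{pair}. Three possibilities remain.

If $y,b\in U$, the $r$ letters belong to $G$, and the induction hypothesis applies to $G$. If $y,b\in V$, they belong to $H$. Then $fH$ contains a fan which does not involve $f$, and it lifts to $F$.

Finally let $z=y$ and $b\in V$. The letters crossing $U$ are then among the given ones, so $U$ is a union of parts $A_i$. The word $fH$ contains a fan formed by $f$ and the remaining given letters, in which $U$ is enclosed by $e$. Lift the moves which produce it. The block $G$ on $\Sigma_f$ also contains a fan, with $e$ and $f$ in the roles of $g$ and $b$. Substitute the second fan for $f$ in the first, moving the other letters of $G$ out of the way. The factors $t_e^{\pm1}$ cancel, and we obtain the required fan.
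\end{proof}

\begin{Lem}\label{ballword}
A tame word with two crossing cuts contains a ball word.
\end{Lem}

\begin{proof}
We use induction on $n$, with $K$ empty. In case (L) the word has a letter $e$ by $(\star)$, and $(c_1,c_2,e)$ is a ball word for a single vertex of weight $-4$. In case (R) one of the pieces has crossing cuts. It becomes tame when boundary-parallel letters are added, so it contains a ball word.

In case (H), irreducibility gives a cut $B'y$ with $\emptyset\ne B'\subsetneq B$, which crosses the cut of $f$. So $fH$ contains a ball word $P$, on a subsurface $\Sigma_\Lambda\subset\Sigma^e$. If $f$ is not one of its letters, $P$ lifts to $F$. Otherwise $f$ is not boundary-parallel in $\Sigma_\Lambda$, and so it encloses exactly two holes of $\Sigma_\Lambda$, parallel to $e$ and $y$. By Lemma~\ref{cross}, every other letter of $P$ separates these two holes. By \eqref{three}, every other hole is at distance one from the path $[e,y]$ in $T_\Lambda$. Hence this path runs through all of $\Lambda$, and $y$ is carried by an end vertex.

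Lift the moves which produce $P$, and apply Lemma~\ref{fan} to the block $G$. We find that $F$ contains the word obtained from $P$ by replacing $f$ with a fan of $r$ letters. Its product is
$$\phi_\Lambda\,t_e^{-1}\,t_{e_1}\cdots t_{e_r}\,t_y^{r-1}=\phi_{\Lambda'}.$$
Here $\Lambda'$ arises from $\Lambda$ by lowering the weight of the vertex carrying $e$ by $r-1$, and attaching a chain of $r-1$ vertices of weight $-2$ to the end carrying $y$. This graph is linear. The numbers of letters and of holes have both grown by $r-1$, so we have a ball word.
\end{proof}

\section{Symplectic fillings and linear blowdowns}

We can now state and prove the main result.

\begin{Thm}\label{main}
Suppose that $\ve(v)\geq1$ for every node $v$ of $\Gamma$, and that $\ve[u,v]\geq2$ for any two distinct nodes $u$ and $v$.
\begin{enumerate}
\item A minimal symplectic filling of $Y_\Gamma$ is a linear blowdown if and only if it is thin.
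\item If moreover $\ve(v)\geq2$ at every node of degree at least four, then every minimal symplectic filling of $Y_\Gamma$ is a linear blowdown, and is determined by its system up to symplectic deformation.
\end{enumerate}
\end{Thm}

\begin{Rem}
The hypothesis on $\ve[u,v]$ follows from the one on $\ve(v)$ if no vertex of weight $-2$ lies between two nodes. The legs of $\Gamma$ are unrestricted. For graphs without nodes, (2) recovers the main theorem of \cite{bo}.
\end{Rem}

The proof rests on the following statement, which needs no hypothesis on $\Gamma$.

\begin{Thm}\label{tame}
Every tame filling of $Y_\Gamma$ is a linear blowdown.
\end{Thm}

\begin{proof}
Let $F$ be a word for the filling $W$. Its length is at most $\sum d(x,y)$, so we may use descending induction on the length. If no two cuts cross, the system is $\TT_\Gamma$, and $F\sim M_\Gamma$ by Theorem~\ref{unique}. Otherwise $F$ contains a ball word by Lemma~\ref{ballword}. Replacing it with $M_\Lambda$ gives a longer word with the same product, which is tame by Lemma~\ref{stable}(3). Its filling $W_1$ is a linear blowdown by induction.

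Bring the critical points of $M_\Lambda$ into one fiber. The closed components of this fiber form a chain of symplectic spheres with graph $\Lambda$, which can be rationally blown down symplectically \cite{gm,sy}. Every orientation-preserving diffeomorphism of the boundary of the rational ball extends over the ball \cite{fs,p}. The blowdown of $W_1$ is therefore diffeomorphic to $W$ relative to the boundary, and has the same system. By Theorem~\ref{unique} it is deformation equivalent to $W$.
\end{proof}

\begin{Lem}\label{graph}
Let $\CC$ be a system over $\TT_\Gamma$.
\begin{enumerate}
\item Suppose that $\lambda(aa'bb')\geq2$, the holes being named so that the paths $[a,a']$ and $[b,b']$ share no edge. Let $[u,v]$ be the shortest path from the first to the second. Then $u$ and $v$ are nodes, of degree at least four if $u=v$, and $\ve[u,v]\leq1$.
\item If $\CC$ is thin and $\ve\geq1$ at all nodes, then $\CC$ is tame.
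\end{enumerate}
\end{Lem}

\begin{proof}
(1) By \eqref{three}, each of the four holes is at distance at least $\lambda\geq2$ from $[u,v]$. This gives the statement about degrees. Let $\ell$ be the number of edges of $[u,v]$, and let $Z$ be the set of holes carried by its vertices. We must show that $|Z|\leq\ell+2$, and may assume $Z\neq\emptyset$.

For $z\in Z$, $x\in\{a,a'\}$ and $y\in\{b,b'\}$, exactly one cut separates $z$ from $xy$. Hence exactly two cuts induce $ab|a'b'$, and $z$ is on the side of $ab$ in just one of them. The same holds for $ab'|a'b$. Thus $\lambda=2$, and the multiset $\KK$ of cuts inducing $aa'|bb'$ has $\ell+2$ members. Any remaining cut has three or four of the four holes on one side, and that side must contain $Z$.

Let $p(z)$ be the distance from $u$ to the vertex carrying $z$. Let $\KK_z\subset\KK$ consist of the cuts separating $z$ from $aa'$, so that $|\KK_z|=1+p(z)$. Let $\sigma(z)\in\{0,1\}^2$ record the position of $z$ with respect to the two pairs of cuts found above. For distinct holes with $p(z)\leq p(z')$, the equation $d(z,z')=2+p(z')-p(z)$ becomes
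$$|\KK_z\setminus\KK_{z'}|+\|\sigma(z)-\sigma(z')\|_1=1 .$$
So $\sigma$ takes at most two values, and $\KK_z\subset\KK_{z'}$ exactly when $\sigma(z)\neq\sigma(z')$. By transitivity of inclusion, a hole with one value cannot lie weakly between two holes with the other, in the order given by $p$. We can therefore name the level sets $Z_1$ and $Z_2$, the second possibly empty, so that $\KK_z\subset\KK_{z'}$ for all $z\in Z_1$ and $z'\in Z_2$.

The indicator vectors of the sets $\KK_z$, $z\in Z_1$, have Gram matrix $I+\big(\min(p(z),p(z'))\big)$. It is positive definite, so they are independent. By symmetry, so are those of the sets $\KK\setminus\KK_{z'}$, $z'\in Z_2$. The two families have disjoint supports, and hence $|Z|\leq|\KK|=\ell+2$.

(2) Suppose that (P3) occurs. By Lemma~\ref{stable}(1), $A$, $B$ and $y$ lie in three different branches of $T_\Gamma$ at some vertex $v$. Either $v$ carries $y$ or it is a node, so it carries a hole $x$. Two cuts of the pattern separate $y$ from $ab$, so $x\neq y$ by \eqref{three}. At most one of the three cuts $aB$ has $x$ on the side of $B$, since otherwise two cuts separate $x$ from a pair $a'y$. The same holds with $A$ and $B$ exchanged. So for some $a$ and $b$, both $aB$ and $bA$ separate $x$ from $ab$. This contradicts \eqref{three}.

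Suppose that (P2) occurs. Then $A$, $B$ and $C$ lie in different branches at a node, which carries two holes $x$ and $x'$. For each of the twelve pairs meeting two of $A,B,C$, exactly one cut separates $x$ from the pair. Each of the six cuts of the pattern accounts for two such pairs, so no other cut accounts for any. The same holds for $x'$, and therefore no other cut separates $x$ from $x'$.

Consider the sides of the six cuts which miss $x$. The sides $aB$ and $bA$ cannot both be among them, since both contain $ab$. So they are either the six sides listed in (P2) or the six opposite ones. The same holds for $x'$. Hence $d(x,x')\in\{0,6\}$, whereas $d(x,x')=2$.
\end{proof}

\begin{Lem}\label{obstruct}
A minimal filling is not a linear blowdown if some restriction of its system consists of cuts with a one-element side together with one of the following.
\begin{enumerate}
\item On three pairs $A,B,C$ and a seventh hole $x$: the six cuts $aB$, $bC$, $cA$.
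\item On $U\sqcup V$, where $U=aa'P$ and $V=bb'Q$ with $P,Q$ nonempty: the cuts $zV$ for $z\in P$, the cuts $xU$ for $x\in Q$, and
$$C_1=ab,\qquad C_2=ab'P,\qquad C_3=ab'Q,\qquad C_4=a'b'.$$
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose otherwise, and consider the last blowdown which changes the restriction. The system $\rho^*\PP$ of Lemma~\ref{effect} restricts to a subsystem $\PP_0$ of the given one. It has two crossing cuts, since otherwise it would equal the restriction of $\rho^*\TT_\Lambda$. It satisfies $(\star)$, and it is tame by Lemma~\ref{graph} applied to $\Lambda$.

(1) If $\PP_0$ contains $aB$ and $a'B$, then $(\star)$ for $aa'bx$ gives a cut $cA$. So by cyclic symmetry we may assume that it contains cuts $aB$ and $bC$. Repeated use of $(\star)$ for the sets $abcx$ now gives all six cuts, and $\PP_0$ is not tame.

(2) Two crossing cuts $C_i$ force a cut $zV$ or $xU$, by $(\star)$ for $aa'bb'$ or $aa'zx$. Two cuts $zV$ and $z'V$ force $C_1$, by $(\star)$ for $abzz'$. The cuts $zV$ and $xU$ do not cross. By the symmetry between $U$ and $V$, we may thus assume that $\PP_0$ contains some $zV$ and some $C_i$. On $aa'bz$, $aa'zx$ and $aa'b'z$, the only cuts inducing pairings are $zV$ together with $\{C_1,C_2\}$, $\{C_2,C_3\}$ and $\{C_3,C_4\}$, respectively. So $\PP_0$ contains all four $C_i$, and it is not thin.
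\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A thin filling is tame by Lemma~\ref{graph}(2), and is a linear blowdown by Theorem~\ref{tame}. Under the hypothesis of (2), every minimal filling is thin by Lemma~\ref{graph}(1). Together with Theorem~\ref{unique}, this proves (2).

It remains to consider a filling which is not thin. In Lemma~\ref{graph}(1) we must have $u=v$, and this node carries exactly two holes $z$ and $x$. The proof of that lemma then applies with any pairing in the role of $aa'|bb'$. So each pairing is induced by two cuts, and each of $z,x$ lies with a given pair in just one of the two. The other cuts which split the six holes cut off a single one. As $d(z,x)=2$, the holes $z$ and $x$ are separated by the two cuts of exactly one pairing, say $ab'|a'b$. This is the situation of Lemma~\ref{obstruct}(2) with $P=\{z\}$ and $Q=\{x\}$, so the filling is not a linear blowdown.
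\end{proof}

\subsection{The number of blowdowns for a lens space}

Let $\Gamma$ be linear, with $Y_\Gamma=L(p,q)$ and $p/(p-q)=[b_1,\dots,b_k]$. Lisca's fillings $W_{p,q}(\bn)$ are indexed by the admissible tuples $\bn=(n_1,\dots,n_k)$ with $[n_1,\dots,n_k]=0$ and $n_i\leq b_i$. If two of them are orientation-preserving diffeomorphic, their tuples agree up to reversal \cite{l}. The admissible tuples representing zero correspond bijectively to the triangulations of a polygon with vertices $\ast,1,\dots,k$, where $n_i$ is the number of triangles at $i$ \cite{ste}. Put
$$\dpt(\bn)=\#\{i\mid 1<i<k,\ n_i=1\}.$$

\begin{Thm}\label{depth}
The least number of symplectic rational blowdowns along linear graphs leading from the minimal resolution to $W_{p,q}(\bn)$ is $\dpt(\bn)$. This holds whether the result is taken up to symplectic deformation or up to orientation-preserving diffeomorphism.
\end{Thm}

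\begin{proof}
That $\dpt(\bn)$ blowdowns suffice is \cite[Proposition 5]{bo2}. For the lower bound, number the holes $1,\dots,k+1$ in order along $\Gamma$, so that $d(i,i+1)=b_i$. Let $\gamma_i$ be the cut $\{1,\dots,i\}$. Say that a cut \emph{changes} at $i$ if it separates $i$ from $i+1$. The cuts with one change are the $\gamma_i$.

We claim that in a system over $\TT_\Gamma$ the other cuts have two or three changes, and that their sets of changes form a triangulation once $\ast$ is added to those of size two. This description goes back to \cite{djvs} (see also \cite{npp}), and we include a proof. It uses only that, for $i<j<l$, exactly one cut separates $j$ from $i$ and $l$.

The claim is empty for $k=1$. Assume it for the restriction to $1,\dots,k$. The cuts other than $\gamma_k$ which change at $k$ have sides $E\cup\{k+1\}$, where the sets $E$ partition $[1,k-1]$. By induction each $E$ has the form $[1,i]$, $(i,j]$ or $[1,i]\cup(j,l]$. The last is impossible, since the part containing $j$ would give a second cut separating $j$ from $1$ and $l$. So the parts are $[1,i_0],(i_0,i_1],\dots,(i_{m-1},i_m]$, with $i_m=k-1$. Restoring the last hole thus replaces each triangle $\{\ast,i_{j-1},i_j\}$ with $\{i_{j-1},i_j,k\}$ and adds $\{\ast,i_0,k\}$. This is again a triangulation, and the claim follows.

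The system of a minimal filling is therefore determined by a tuple $\bn'$, and it contains $b_i-n_i'$ copies of $\gamma_i$. The word constructed in \cite{bo} for $W_{p,q}(\bn')$ has product $\phi_\Gamma$ and the same numbers of cuts $\gamma_i$. By Theorem~\ref{main}(2) the filling is $W_{p,q}(\bn')$. If it is diffeomorphic to $W_{p,q}(\bn)$, then $\dpt(\bn')=\dpt(\bn)$.

Now count the cuts $\gamma_i$ with $1<i<k$ and $n_i'=1$. Each occurs $b_i-2$ times for the minimal resolution and $b_i-1$ times for the filling, so their total number increases by $\dpt(\bn)$. No two of them cross. By Lemmas~\ref{cross} and~\ref{effect}, the cuts introduced by a single blowdown cross pairwise, so each blowdown increases the total by at most one.
\end{proof}

\subsection{Examples}

We show that Theorem~\ref{main}(2) fails if any one of its three bounds is lowered by one.

Let $\Gamma$ have a node of weight $-4$ and three legs, each a single vertex of weight $-3$. The node has $\ve=0$ and carries a hole $x$, and the legs carry pairs $A,B,C$. We index twists by their cuts. The lantern relation at the node replaces $t_xt_At_Bt_C$ by the product of $t_{AB}$, $t_{BC}$ and $t_{CA}$. Hence $\phi_\Gamma$ is the product of
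$$t_{AB}\,t_at_{a'}\,t_B\,t_A^{-1}$$
and its two cyclic permutations. By the lantern relation again, this factor is a product of two twists with cuts $aB$ and $a'B$. The resulting filling is a known rational ball (cf.\ \cite{emv}), and it is not a linear blowdown by Lemma~\ref{obstruct}(1).

Next let $s\geq1$. Join $u$ to $v$ by a path of $2s-2$ edges whose interior vertices have weight $-2$. Attach two vertices of weight $-2$ to $u$, carrying holes $a,a'$, and two to $v$, carrying $b,b'$. Choose the remaining weights so that $u$ and $v$ carry disjoint sets $P$ and $Q$ of $s$ holes each. For $s=1$ there is one node, of degree four and weight $-6$, so that $\ve=1$. This example is of the kind found in \cite{st}. For $s\geq2$ there are two nodes of degree three, and
$$\ve(u)=\ve(v)=s-1,\qquad \ve[u,v]=1.$$

Let $e$ be the curve separating $U=aa'P$ from $V=bb'Q$. The daisy relation gives
$$t_e^s\prod_{z\in U}t_z=R\,t_\alpha t_{\alpha'},\qquad t_e^s\prod_{x\in V}t_x=R'\,t_\eta t_{\eta'}.$$
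Here $\alpha,\alpha',\eta,\eta'$ enclose $a'P$, $aP$, $b'Q$, $bQ$, while $R$ and $R'$ are products of twists with cuts $zV$ for $z\in P$ and $xU$ for $x\in Q$. The two relations are supported on opposite sides of $e$, so
$$\phi_\Gamma=R\,R'\,(t_at_\alpha t_bt_\eta t_e^{-1})\,(t_{a'}t_{\alpha'}t_{b'}t_{\eta'}t_e^{-1}).$$
Each bracket is a product of two right-handed twists by the lantern relation. The resulting filling has the system of Lemma~\ref{obstruct}(2), so it is not a linear blowdown. Since $s$ is arbitrary, no lower bound for $\ve$ at the nodes can replace the condition on $\ve[u,v]$.

\begin{Rem}
For general $\Gamma$, tameness is sufficient but not necessary for a filling to be a linear blowdown. For a node of weight $-4$ with four legs of weight $-2$, two lantern substitutions produce (P1). Our results therefore do not characterize the linear blowdowns for all graphs.
\end{Rem}

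This leaves the following question: For arbitrary $\Gamma$, does the system of a minimal filling determine whether it is a linear blowdown?

\end{document}
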